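\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\tpt}{$(\mathbf{2+2})$}
\newcommand{\tptp}{$\mathbf{2+2}$}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\levels}{levels}
\DeclareMathOperator{\minmax}{minmax}
\DeclareMathOperator{\lds}{lds}
\DeclareMathOperator{\wt}{wt}

\title{Enumerating \tpt-free posets by size and four other statistics: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A poset is \tpt-free if no four of its elements induce a disjoint union of two
2-element chains. Kitaev and Remmel found the generating function of unlabeled
\tpt-free posets by size, number of levels, lowest level of a maximal element,
number of minimal elements, and size of the smallest non-empty strict down-set.
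Their proof rests on a recursive bijection with ascent sequences and on the
kernel method. We give a short self-contained proof that uses neither.
Inclusion--exclusion over the zero rows of a triangular matrix writes the
generating function as a double sum of products, and one of the two summations
telescopes. The same count gives, in a few lines, both of Kitaev and Remmel's
expressions for the distribution of minimal elements.
\end{abstract}

\section{Introduction}

A finite poset is called \emph{\tpt-free} if none of its induced subposets is a
copy of \tptp, the disjoint union of two 2-element chains. We count posets up to
isomorphism. By a theorem of Fishburn~\cite{F70}, the \tpt-free posets are the
interval orders. They are also the posets $P$ whose strict down-sets
$D(y)=\{p\in P: p<y\}$ form a chain
\[
\emptyset=D_0\subsetneq D_1\subsetneq\cdots\subsetneq D_k .
\]
An element $y$ with $D(y)=D_i$ is said to lie on \emph{level} $i$.

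Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BCDK} proved that these posets
are counted according to size by $\sum_{n\ge0}\prod_{i=1}^n(1-(1-t)^i)$, a series
that Zagier~\cite{Z} had obtained for a class of chord diagrams. Kitaev and
Remmel~\cite{KR} refined this enumeration by the following statistics:
\begin{itemize}
\item $\size(P)$, the number of elements;
\item $\levels(P)=k$, the index of the highest level;
\item $\minmax(P)$, the lowest level that contains a maximal element;
\item $\min(P)$, the number of minimal elements;
\item $\lds(P)=|D_1|$, taken to be $0$ if $P$ is an
antichain.\footnote{In~\cite{KR} the poset is dismantled by the removal rules
of~\cite{BCDK}, and $\lds$ is the size of the down-set of the last removed
element whose down-set is non-empty. None of the three rules changes $D_1$
unless it leaves an antichain, and the element removed at that step has down-set
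$D_1$. So the two definitions agree.}
\end{itemize}
All five are $0$ on the empty poset. The main result of~\cite{KR} is an explicit
formula for
\[
G(t,u,v,z,x)=\sum_P t^{\size(P)}u^{\levels(P)}v^{\minmax(P)}z^{\min(P)}x^{\lds(P)},
\]
where $P$ runs over all \tpt-free posets; it is Theorem~\ref{main} below. The
proof in~\cite{KR} first carries the five statistics over to ascent sequences by
the bijection of~\cite{BCDK}, which is built recursively from three addition
rules and three removal rules. It then solves a functional equation by the kernel
method. A further and longer calculation in~\cite{KR} gives the first of the two
expressions
\begin{align}
P(t,z):=G(t,1,1,z,1)
&=1+\sum_{n\ge0}\frac{zt}{(1-zt)^{n+1}}\prod_{i=1}^n\bigl(1-(1-t)^i\bigr)\label{P1}\\
&=\sum_{n\ge0}\prod_{i=1}^n\bigl(1-(1-t)^{i-1}(1-zt)\bigr).\label{P2}
\end{align}
The second was conjectured in~\cite{KR} and proved by Jel\'{\i}nek~\cite{J},
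Levande~\cite{L} and Yan~\cite{Y}.

Simpler proofs are known for several specializations of $G$.
Jel\'{\i}nek~\cite{J} replaced ascent sequences by Fishburn's
matrices~\cite{F85} and, by a recurrence on the dimension, counted the posets by
size, levels, and numbers of minimal and maximal elements. Eriksen and
Sj\"ostrand~\cite{ES} used inclusion--exclusion to refine Zagier's series by
statistics on matchings and permutations. Closest to the present paper is the work
of Claesson~\cite[Section~4]{C}, who derives Zagier's series, at the level of
species, by inclusion--exclusion over the empty columns of a triangular matrix.
The sieve in Lemma~\ref{sieve} is his, with rows and columns exchanged and a
weight on the top row, and the formula in that lemma is due to Jel\'{\i}nek.

To our knowledge, these arguments have not been extended to $\minmax$, and $G$
has been obtained only through ascent sequences. Our contribution is
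Lemma~\ref{key}: when $\minmax$ is recorded in the sieve, the resulting sum
telescopes, and the kernel of~\cite{KR} appears as the denominator of a divided
difference. The only step that our proof of Theorem~\ref{main} shares
with~\cite{BCDK,KR} is the short iteration in Lemma~\ref{iter}, which puts the
answer in the form stated in~\cite{KR}.

Section~\ref{matrices} recalls the matrix encoding, with a proof. In
Section~\ref{results} we compute $G$. Section~\ref{minimal} derives \eqref{P1}
and \eqref{P2}, and Section~\ref{ascent} recovers the interpretation of $G$ in
terms of ascent sequences. None of the proofs relies on a cited result.

\section{\tpt-free posets and Fishburn matrices}\label{matrices}

All our matrices are square and upper triangular, with non-negative integer
entries and with rows and columns numbered from $0$. A \emph{Fishburn matrix} is
such a matrix with no zero row and no zero column. The empty matrix is allowed,
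and corresponds to the empty poset. The following encoding is due to
Fishburn~\cite{F85}; see also~\cite{DJK}.

\begin{lemma}\label{encode}
The non-empty \tpt-free posets $P$ with $\levels(P)=k$ are in bijection with the
Fishburn matrices $M=(M_{ij})_{0\le i,j\le k}$. Under this bijection $\size(P)$ is
the sum of all entries, $\min(P)$ is the sum of row $0$, and $\minmax(P)$ is the
least $\ell$ with $M_{\ell k}>0$. If $k\ge1$, then $\lds(P)=M_{00}$.
\end{lemma}

\begin{proof}
Two chains $p<y$ and $p'<y'$ induce a \tptp\ exactly when $p\notin D(y')$ and
$p'\notin D(y)$. Hence a poset is \tpt-free exactly when its strict down-sets are
nested.

Given $P$, put $D_{k+1}=P$, and place $p\in P$ in the cell $(i,j)$ determined by
$D(p)=D_i$ and $p\in D_{j+1}\setminus D_j$. Then $i\le j$, because $p\notin D(p)$.
Let $M_{ij}$ be the number of elements in this cell. Every level and every set
$D_{j+1}\setminus D_j$ is non-empty, so $M$ is a Fishburn matrix. It determines
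$P$, since $p<y$ if and only if the column index of $p$ is less than the row index
of $y$.

Conversely, for any Fishburn matrix this rule defines a poset with $M_{ij}$
elements in cell $(i,j)$. The down-set of an element of row $i$ consists of the
elements of columns $0,\dots,i-1$. These nested sets are distinct, as no column is
zero, and all of them occur, as no row is zero. So the poset is \tpt-free and its
matrix is $M$.

Finally, row $i$ holds level $i$, column $0$ holds $D_1$, and column $k$ holds
$P\setminus D_k$, which is the set of maximal elements.
\end{proof}

\begin{example}
The poset on $\{1,\dots,6\}$ with $D(1)=D(2)=\emptyset$, $D(3)=D(4)=\{1\}$ and
$D(5)=D(6)=\{1,2,3\}$ has the matrix
\[
\begin{pmatrix}1&1&0\\0&1&1\\0&0&2\end{pmatrix}
\]
and contributes $t^6u^2vz^2x$ to $G$.
\end{example}

\section{Main results}\label{results}

We work in the integral domain $\mathbb Z[v,z,x][[t,u]]$, and we do not show the
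dependence on $t$ and $z$. As in~\cite{KR}, let
\[
\delta_s=u-(1-t)^s(u-1)\quad(s\ge0),\qquad
\gamma_s=u-(1-zt)(1-t)^{s-1}(u-1)\quad(s\ge1).
\]
These are units, and $\delta_0=1$, $\delta_1=1+t(u-1)$, $\gamma_1=1+zt(u-1)$.

The \emph{weight} $\wt(M)$ of a matrix is $t^{n}z^{m}$, where $n$ is the sum of
all its entries and $m$ is the sum of row $0$. For $j\ge1$ put
\[
q=\frac1{1-t},\qquad c_j=\frac{q^{j-1}}{1-zt}-1,\qquad a_j(u)=\frac{uc_j}{1+uc_j}.
\]
Thus $c_j$ is the total weight of the non-zero columns supported on $j$ given
rows, one of which is row $0$. Let $\Phi(u)=\sum_M\wt(M)u^{\dim M}$, summed over
all Fishburn matrices, where $\dim M$ is the number of columns.

\begin{lemma}\label{sieve}
We have $\displaystyle\Phi(u)=\sum_{n\ge0}a_1(u)\cdots a_n(u)$.
\end{lemma}

\begin{proof}
Take a matrix with no zero column and cross out any subset of its zero rows, with
a factor $-1$ for each crossed row. The signs cancel unless the matrix has no zero
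row, so this signed count is a count of Fishburn matrices.

Call the rows that are not crossed out \emph{open}. Row $0$ is open, since column
$0$ is non-zero. The indices therefore split into consecutive \emph{blocks}, each
consisting of the index of one open row followed by the indices of $r\ge0$ crossed
rows. Once the blocks are fixed, the columns are filled independently: a column
whose index lies in the $j$th block is any non-zero column supported on the first
$j$ open rows. So the $j$th block contributes
$\sum_{r\ge0}(-1)^r(uc_j)^{r+1}=a_j(u)$.
\end{proof}

Next we record $\minmax$. Let $F_0$ and $F_+$ be the sums of
$\wt(M)u^{\levels}v^{\minmax}$ over the non-empty Fishburn matrices with
$\minmax=0$ and with $\minmax>0$, respectively. From now on $w=u/\delta_1$.

\begin{lemma}\label{key}
We have
\[
F_0=\frac{zt}{\gamma_1}\,\Phi(w)\qquad\text{and}\qquad
(v\delta_1-1)F_+=tv\bigl(\Phi(uv)-\Phi(w)\bigr).
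\]
\end{lemma}

\begin{proof}
We use the same signed count, but the last column no longer receives a factor $u$.
Let its topmost non-zero entry be in row $\ell$. This row is open, so $\ell$ begins
a block, say block $m+1$ out of $n+1$. Here $0\le m\le n$, and $m=0$ exactly when
$\ell=0$. The first $m$ blocks contain $\ell$ columns, so we obtain $v^\ell$ by
replacing $u$ with $uv$ in these blocks.

The last column is zero in the first $m$ open rows, positive in the next one, and
arbitrary in the other $n-m$. It contributes $e_mq^{n-m}$, where $e_0=c_1$ and
$e_m=tq$ for $m\ge1$. The rest of the last block contributes
$\sum_{r\ge0}(-uc_{n+1})^r$. The total for the pair $(m,n)$ is thus
\[
T_{m,n}=a_1(uv)\cdots a_m(uv)\cdot a_{m+1}(u)\cdots a_n(u)\cdot
\frac{e_mq^{n-m}}{1+uc_{n+1}} .
\]
Since $c_{j+1}=qc_j+tq$, we have $1+uc_{j+1}=q\delta_1(1+wc_j)$, and so
$quc_j/(1+uc_{j+1})=a_j(w)$. Pairing the numerator of each $a_j(u)$ with a factor
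$q$ and with the \emph{next} denominator gives
\[
T_{m,n}=a_1(uv)\cdots a_m(uv)\cdot\frac{e_m}{1+uc_{m+1}}\cdot a_{m+1}(w)\cdots a_n(w).
\]
For $m=0$ the middle factor is $zt/\gamma_1$, and summing over $n$ gives the
formula for $F_0$. For $m\ge1$ it is $t/(\delta_1(1+wc_m))$, whence
\[
(v\delta_1-1)\,a_m(uv)\,\frac{e_m}{1+uc_{m+1}}
=\frac{tv\,(uv-w)\,c_m}{(1+uvc_m)(1+wc_m)}
=tv\bigl(a_m(uv)-a_m(w)\bigr).
\]
The sum over $m$ therefore telescopes:
\[
(v\delta_1-1)\sum_{m=1}^nT_{m,n}
=tv\bigl(a_1(uv)\cdots a_n(uv)-a_1(w)\cdots a_n(w)\bigr).
\]
Summing over $n$ gives the formula for $F_+$.
\end{proof}

Lemmas~\ref{sieve} and~\ref{key} already give $G(t,u,v,z,1)=1+F_0+F_+$ explicitly.
It remains to insert $x$ and to bring the result to the form in~\cite{KR}. Call a
Fishburn matrix \emph{reduced} if $\dim M\ge2$ and $M_{00}=1$. Let $K(u,v)$ be the
sum of $\wt(M)u^{\levels}v^{\minmax}$ over reduced matrices, and let $g(u)=K(u,1)$.
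The matrices of dimension at most $1$ encode the antichains. Each of the others
arises from a unique reduced matrix by replacing $M_{00}$ with a positive integer,
which changes neither $\levels$ nor $\minmax$. Hence
\begin{equation}\label{GK}
G=\frac1{1-zt}+\frac{x}{1-xzt}\,K(u,v),
\end{equation}
and likewise $\Phi(u)=1+u(zt+g(u))/(1-zt)$, that is,
\begin{equation}\label{Phiu}
(1-zt)\Phi(u)=\gamma_1+ug(u).
\end{equation}

Both ends of the diagonal of a Fishburn matrix are positive. So adding $1$ to the
top right entry, which adds an isolated element to the poset, is a bijection from
the reduced matrices onto the reduced matrices with $\minmax=0$. It follows that
\[
(1-zt)F_0=zt+ztg(u)\qquad\text{and}\qquad K(u,v)=ztg(u)+(1-zt)F_+ .
\]
By Lemma~\ref{key}, the first of these says that
\begin{equation}\label{Phiw}
(1-zt)\Phi(w)=\gamma_1\bigl(1+g(u)\bigr).
\end{equation}
In the second we use Lemma~\ref{key}, taking $\Phi(uv)$ from \eqref{Phiu} and
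$\Phi(w)$ from \eqref{Phiw}. Since $z\delta_1-\gamma_1=z-1$, we get
\begin{align}
(v\delta_1-1)K(u,v)
&=zt(v\delta_1-1)g(u)+tv\bigl(ztu(v-1)+uv\,g(uv)-\gamma_1g(u)\bigr)\notag\\
&=t^2zuv(v-1)+t\bigl(z(v-1)-v\bigr)g(u)+tuv^2g(uv).\label{K}
\end{align}

\begin{lemma}\label{iter}
We have
\[
g(u)=t^2zu(1-u)\sum_{s\ge0}
\frac{u^s(1-t)^s}{\delta_s\delta_{s+1}\prod_{i=1}^{s+1}\gamma_i}.
\]
\end{lemma}

\begin{proof}
Replacing $u$ with $w$ in \eqref{Phiu} gives
$(1-zt)\Phi(w)=\gamma_1+zt(w-u)+wg(w)$. As $w-u=wt(1-u)$, comparison with
\eqref{Phiw} shows that
\[
\gamma_1g(u)=w\bigl(t^2z(1-u)+g(w)\bigr).
\]
The substitution $u\mapsto u/\delta_s$ sends $1-u$ to $(1-t)^s(1-u)/\delta_s$.
Hence it sends $\delta_1$, $\gamma_1$ and $w$ to $\delta_{s+1}/\delta_s$,
$\gamma_{s+1}/\delta_s$ and $u/\delta_{s+1}$, respectively. With
$g_s=g(u/\delta_s)/\delta_s$, the last equation becomes
\[
\gamma_{s+1}g_s-ug_{s+1}=\frac{t^2zu(1-u)(1-t)^s}{\delta_s\delta_{s+1}} .
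\]
Multiply by $u^s/(\gamma_1\cdots\gamma_{s+1})$ and sum over $s\ge0$. As a power
series in $u$, the left side telescopes to $g_0=g(u)$.
\end{proof}

Let $\bar\delta_s$ and $\bar\gamma_s$ be the results of replacing $u$ with $uv$ in
$\delta_s$ and $\gamma_s$. Substituting Lemma~\ref{iter} into \eqref{K}, and
\eqref{K} into \eqref{GK}, proves the theorem of Kitaev and Remmel.

\begin{theorem}[{\cite[Theorem 4]{KR}}]\label{main}
The generating function of \tpt-free posets is
\begin{multline*}
G(t,u,v,z,x)=\frac1{1-tz}+\frac{t^2zxu}{(1-tzx)(v\delta_1-1)}\Biggl(v(v-1)\\
+t(1-u)\bigl(z(v-1)-v\bigr)\sum_{s\ge0}
\frac{u^s(1-t)^s}{\delta_s\delta_{s+1}\prod_{i=1}^{s+1}\gamma_i}\\
+uv^3t(1-uv)\sum_{s\ge0}
\frac{(uv)^s(1-t)^s}{\bar\delta_s\bar\delta_{s+1}\prod_{i=1}^{s+1}\bar\gamma_i}\Biggr).
\end{multline*}
\end{theorem}

\section{Counting by size and minimal elements}\label{minimal}

One cannot set $u=1$ term by term in Theorem~\ref{main}. One can do so in the
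sieve, because every $c_j$ is divisible by $t$.

\begin{theorem}[\cite{J,KR,L,Y}]
The series $P(t,z)$ is given by \eqref{P1} and by \eqref{P2}.
\end{theorem}

\begin{proof}
We have $P(t,z)=\Phi(1)$ and $a_j(1)=1-(1-t)^{j-1}(1-zt)$, so \eqref{P2} is
Lemma~\ref{sieve} at $u=1$.

For \eqref{P1} we reverse the order, as Jel\'{\i}nek~\cite{J} does. Reversal
preserves the class of \tpt-free posets, so $z$ may instead mark the number of
maximal elements, which is the sum of the last column $k$. Apply the sieve to rows
$0,\dots,k-1$ only, and keep the condition $M_{kk}>0$ on row $k$. If the indices
$0,\dots,k-1$ form $n\ge0$ blocks, these blocks contribute the value of
$a_1(u)\cdots a_n(u)$ at $u=z=1$, namely $\prod_{i=1}^n(1-(1-t)^i)$. The last
column has $n$ arbitrary entries and one positive entry, and contributes
$zt/(1-zt)^{n+1}$. Summing over $n$ and adding $1$ for the empty poset gives
\eqref{P1}.
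\end{proof}

\section{Ascent sequences}\label{ascent}

An \emph{ascent sequence} is a sequence of non-negative integers in which the first
letter is $0$ and each later letter is at most one more than the number of ascents
of the prefix before it. The empty sequence is included. Kitaev and
Remmel~\cite[Lemma 1]{KR} deduce the following statement from the bijection
of~\cite{BCDK}. It was not needed above, and it now follows without that bijection.

\begin{theorem}
The series $G$ also counts ascent sequences, where $t$ marks the length, $u$ the
number of ascents, $v$ the last letter, $z$ the number of zeros, and $x$ the number
of zeros before the first non-zero letter (taken to be $0$ if there is no such
letter).
\end{theorem}

\begin{proof}
Let $A(u,v)$ count the ascent sequences that begin with $01$, with $x=1$.
Prepending zeros shows that all ascent sequences are counted by the right side of
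\eqref{GK} with $A$ in place of $K$. So it suffices to prove that $A=K$.

As in \cite[Lemma 2]{KR}, append a letter in all possible ways to a sequence with
$k$ ascents and last letter $\ell$. This replaces $v^\ell$ with
$t\bigl(z+\sum_{i=1}^{\ell}v^i+u\sum_{i=\ell+1}^{k+1}v^i\bigr)$. Hence
\[
(v-1)A(u,v)=t^2zuv(v-1)
+t\Bigl(\bigl(z(v-1)-v\bigr)A(u,1)+v(1-u)A(u,v)+uv^2A(uv,1)\Bigr).
\]
This equation determines the coefficients of $t^0,t^1,t^2,\dots$ in $A$ one after
another. Since $v\delta_1-1=v-1-tv(1-u)$, identity \eqref{K} says that $K$
satisfies the same equation.
\end{proof}

\end{document}
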